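\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\PK}{\mathscr{P\!K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coeq}{coeq}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
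\newtheorem{preremark}[theorem]{Remark}
\newtheorem{prexample}[theorem]{Example}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newenvironment{example}{\begin{prexample}\rm}{\end{prexample}}
\newenvironment{proof}{\noindent{\sc Proof:} }{\hfill$\Box$\par\medskip}

\title{Limits of small functors and the base of enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Day and Lack showed that, over a locally presentable base $\V$, the free
cocompletion $\PK$ of a $\V$-category $\K$ is complete as soon as limits of
representables are small. We show that these limits need only be quotients of
small presheaves, and we study how far the hypothesis on $\V$ can be relaxed.
The theorem extends to certain bases which are not locally presentable, but it is
false for compactly generated spaces, sup-lattices, directed-complete posets,
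and condensed sets. For two wide classes of bases it holds if and only if $\V$ is
locally presentable.
\end{abstract}

Every category $\K$ has a free completion $\PK$ under colimits. Its objects are
the \emph{small} presheaves on $\K$: the small colimits of representables. When
$\K$ is small these are all the presheaves, and $\PK$ is complete. When $\K$ is
large, a limit of small presheaves can fail to be small, and one has to ask
whether $\PK$ is complete. Both the construction and the question make sense for
categories enriched in any complete and cocomplete symmetric monoidal closed
category $\V$ \cite{Lindner,Kelly-book}.

The basic answer is due to Day and Lack \cite[Theorem~3.8]{DL}: if $\V$ is
locally presentable, then $\PK$ is complete if and only if limits of
representables are small. In particular $\PK$ is complete whenever $\K$ is. This
theorem asks something of $\K$ and something of $\V$. We shall weaken both
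requirements, and show that there is little room for weakening the second.

As far as $\K$ is concerned, it is enough that each limit of representables be a
strong quotient of a small presheaf (Theorem~\ref{thm:petty} and
Corollary~\ref{cor:petty}). This is a solution set condition: one has to bound
the generators of the limit, but not the relations. It is necessary and
sufficient for every $\K$, over every locally presentable base.

As for $\V$, one might hope that no hypothesis is needed, or at least that local
boundedness \cite{Kelly-book,LWP} would do, since this is the usual way of
admitting topological examples. Neither is the case. Call $\V$ a \emph{Day--Lack
base} if the theorem holds for all $\V$-categories. We show that compactly
generated spaces, sup-lattices, directed-complete posets, and condensed sets are
not Day--Lack bases. We also prove a converse to the theorem of Day and Lack.
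Suppose that $\V$ has a strong generator, and that its objects are nearly
presentable, which means roughly that a map from a given object into a coproduct
involves only boundedly many summands. Then $\V$ is a Day--Lack base \emph{if and
only if} it is locally presentable (Theorem~\ref{thm:converse}). The same
equivalence holds for every monoidal closed coreflective subcategory of
topological spaces (Theorem~\ref{thm:spaces}). On the other hand there are
Day--Lack bases which are not locally presentable (Theorem~\ref{thm:extension}),
and these show that the strong generator is needed. We do not know whether near
presentability is needed.

For $\V=\Set$, the solution set criterion goes back to Freyd \cite{Freyd} and
Rosick\'y \cite{Rosicky}; see also \cite{KRV,AR-nice,LT}. Day and Lack extended
it to the case where $\V$ is a presheaf category and $\K$ has suitable tensors
and cotensors \cite[Theorem~5.4]{DL}. Recently Chorny and Leoncini \cite{CL} have
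introduced a notion of enriched approximate completeness over a locally
presentable base, and shown it to be equivalent to completeness of $\PK$ together
with a further condition. Our criterion characterizes completeness of $\PK$
alone. We have not compared the two notions in detail, and claim no priority for
Corollary~\ref{cor:cones}, which is in the spirit of their result. Nearly
presentable objects are due to Positselski and Rosick\'y \cite{PR-nearly}. We
know of no earlier counterexample to the theorem of Day and Lack over a general
base, and of no earlier converse.

Section~\ref{sect:review} fixes notation. In Section~\ref{sect:general} we reduce
the Day--Lack property to a condition on $\V$ alone, and in
Section~\ref{sect:petty} we prove the solution set criterion.
Section~\ref{sect:examples} contains counterexamples. The two converses are in
Sections~\ref{sect:generator} and~\ref{sect:spaces}, and in
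Section~\ref{sect:beyond} we go beyond the locally presentable case.

\section{Review of small functors}
\label{sect:review}

A \emph{base} is a symmetric monoidal closed category $\V=(\V_0,\ot,I)$ with
$\V_0$ locally small, complete, and cocomplete. Categories and functors are
enriched in $\V$ unless called ordinary, and a small ordinary category is
identified with the free $\V$-category on it. Weights have small domains. We
write $\{\phi,S\}$ and $\phi*S$ for weighted limits and colimits, as in
\cite{Kelly-book}. Limits and colimits of $\V$-valued functors are always meant
pointwise.

A functor $F:\LL\to\V$ is \emph{small} if it is a small colimit of
representables. Equivalently, there is a small full subcategory $\A$ of $\LL$ for
which the canonical map $\int^{A\in\A}\LL(A,X)\ot FA\to FX$ is invertible for all
$X$. We then say that $\A$ \emph{supports} $F$; any larger small full subcategory
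does so too. In this situation
\begin{equation}\label{eq:cover}
\sum_{A\in\A}\LL(A,X)\ot FA\longrightarrow FX
\end{equation}
is a regular epimorphism. Small functors are closed under small colimits. The
small functors $\K\op\to\V$ form the category $\PK$, and a diagram in $\PK$ has a
limit exactly when its pointwise limit is small. For all this see
\cite[Sections~4.8 and~5.7]{Kelly-book} and \cite[Sections~2 and~3]{DL}.

A \emph{graph} is a diagram $X=(X_1\rightrightarrows X_0)$ in $\V$. We write
$\Gamma$ for its shape. The functor $\coeq:[\Gamma,\V]\to\V$ is small, since it
is a colimit of evaluation functors and these are representable.

A map in $\V_0$ is a strong epimorphism just when it factorizes through no proper
subobject of its codomain. Strong epimorphisms are stable under composition,
coproducts, and the functors $B\ot-$. A \emph{strong generator} is a small set
$\G$ of objects such that a monomorphism $B\to A$ is invertible whenever every
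$G\to A$ with $G\in\G$ factorizes through it. An object is \emph{presentable} if
its ordinary hom-functor preserves $\kappa$-directed colimits for some regular
cardinal $\kappa$. A cocomplete ordinary category is locally presentable if and
only if it has a strong generator of presentable objects \cite[1.20]{AR}.

Suppose that $\V_0$ is locally presentable. By \cite{KL} there is then an
$\alpha_0$ such that $\V$ is locally $\alpha$-presentable as a closed category
for every regular $\alpha\ge\alpha_0$. For such an $\alpha$, a weight $W$ is
\emph{$\alpha$-presentable} if $\{W,-\}$ preserves $\alpha$-filtered colimits.
Every weight is $\alpha$-presentable for some $\alpha$, and $\alpha$-filtered
colimits commute with finite limits in $\V_0$. A functor $[\B,\V]\to\V$ which
preserves $\alpha$-filtered colimits is supported by the $\alpha$-presentable
weights, and so is small \cite{Kelly-amiens}.

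We shall twice use the following familiar construction; compare \cite{GU}. Given
$e:Z\to A$ in a complete and cocomplete ordinary category, define a chain of
objects $Z_\xi$ over $A$. Put $Z_0=Z$, let $Z_{\xi+1}$ be the coequalizer of the
kernel pair of $Z_\xi\to A$, and take colimits at limit ordinals. We call this
the \emph{tower} of $e$.

\begin{lemma}\label{lem:tower}
Let $\lambda$ be a regular cardinal for which colimits of $\lambda$-chains
commute with pullbacks. If $e$ is a strong epimorphism then $Z_\lambda\to A$ is
invertible.
\end{lemma}

\begin{proof}
The kernel pair of $Z_\lambda\to A$ is the colimit of the kernel pairs of the
$Z_\xi\to A$ for $\xi<\lambda$. The two projections of the $\xi$th of these
become equal in $Z_{\xi+1}$. Thus $Z_\lambda\to A$ is a monomorphism, and $e$
factorizes through it.
\end{proof}

\section{Limits over an arbitrary base}
\label{sect:general}

Day and Lack prove their theorem by reducing it to the case where $\K\op$ is a
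presheaf category. A version of this reduction works over any base.

Let $J:\B\to\K$ be the inclusion of a small full subcategory, and let
$N:\K\op\to[\B,\V]$ send $K$ to $\K(K,J-)$. Composition with $N$ turns functors
$[\B,\V]\to\V$ into presheaves on $\K$, and preserves limits and colimits. It
sends the representable functor $\{W,-\}$ to $\{W,YJ\}$, where $Y$ is the Yoneda
embedding. Thus \emph{if $H:[\B,\V]\to\V$ is small, then $HN$ is a small colimit
of limits of representables}.

Given small categories $\B$ and $\C$, and functors $\phi:\C\to\V$ and
$\psi:\C\to[\B\op,\V]$, define
$$H_{\phi,\psi}:[\B,\V]\to\V,\qquad H_{\phi,\psi}X=\{\phi,\psi(-)*X\}.$$

\begin{lemma}\label{lem:reduce}
For any weight $\phi:\C\to\V$ and any $S:\C\to\PK$, the pointwise limit
$\{\phi,S\}$ has the form $H_{\phi,\psi}N$ for suitable $\B$ and $\psi$.
\end{lemma}

\begin{proof}
Choose $\B$ to support every $SC$, and let $\psi C$ be the restriction of $SC$ to
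$\B$. Then $(SC)K\cong\psi C*NK$, naturally in $C$ and $K$.
\end{proof}

\begin{theorem}\label{thm:general}
For any base $\V$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\PK$ is complete whenever it has limits of representables;
\item $\PK$ is complete whenever $\K$ is complete;
\item for small $\B$, limits of small functors $[\B,\V]\to\V$ are small;
\item every $H_{\phi,\psi}$ is small.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\K$ is complete then limits of representables are representable, so (a)
implies (b). Taking $\K=[\B,\V]\op$ shows that (b) implies (c). Each $\psi C*-$
is a colimit of evaluation functors, and $H_{\phi,\psi}$ is a limit of these
colimits, so (c) implies (d). Finally, if (d) holds then by the lemma any limit
of small presheaves is a small colimit of limits of representables. This gives
(a).
\end{proof}

The \emph{Day--Lack bases} are those satisfying these conditions. If $\V$ is
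locally presentable then $H_{\phi,\psi}$ preserves $\alpha$-filtered colimits as
soon as $\phi$ is $\alpha$-presentable. Thus (d) holds, and we recover
\cite[Theorem~3.8]{DL}.

\section{The solution set condition}
\label{sect:petty}

In this section $\V$ is locally presentable and $\alpha\ge\alpha_0$ is a regular
cardinal. An \emph{$\alpha$-limit} is a limit with an $\alpha$-presentable
weight.

Extending Freyd's terminology \cite{Freyd}, we call a presheaf $F$ \emph{petty}
if there is a map $P\to F$, with $P$ small, whose components are strong
epimorphisms. By \eqref{eq:cover}, this says that there is a small set of objects
$B$ for which the maps $\K(K,B)\ot FB\to FK$ are jointly strongly epimorphic for
each $K$. A colimit $W*T$ is a regular quotient of $\sum_C WC\ot TC$, and so
small colimits of petty presheaves are petty.

Call a presheaf \emph{$\alpha$-constructible} if it has the form $HN$, for some
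small full subcategory $\B$ and some $H:[\B,\V]\to\V$ which preserves
$\alpha$-filtered colimits. We may always enlarge $\B$, since the restriction
functors between presheaf categories are cocontinuous.

\begin{lemma}\label{lem:constructible}~
\begin{enumerate}[(i)]
\item An $\alpha$-limit of small presheaves is $\alpha$-constructible.
\item An $\alpha$-constructible presheaf is a small colimit of $\alpha$-limits of
representables.
\item If $P$ is small and $F$ is $\alpha$-constructible, then the kernel pair of
any $e:P\to F$ is $\alpha$-constructible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:reduce}. Part (ii) holds because $H$ is a
small colimit of functors $\{W,-\}$ with $W$ $\alpha$-presentable.

For (iii), write $F=HN$ with $\B$ large enough to support $P$. Then
$P\cong\tilde PN$, where $\tilde P=PJ\op*-$ is the left Kan extension of $PJ\op$
along the Yoneda embedding $NJ\op:\B\op\to[\B,\V]$. The map
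$eJ\op:PJ\op\to HNJ\op$ therefore extends to a map $\tilde e:\tilde P\to H$. Now
$\tilde eN$ and $e$ agree on $\B$, and $\B$ supports $P$, so they are equal.
Hence the kernel pair of $e$ is $RN$, where $R$ is the kernel pair of $\tilde e$.
Since $\tilde P$ and $H$ preserve $\alpha$-filtered colimits, so does $R$.
\end{proof}

\begin{theorem}\label{thm:petty}
$\PK$ has $\alpha$-limits if and only if all $\alpha$-limits of representables
are petty.
\end{theorem}

\begin{proof}
Small presheaves are petty, so the condition is necessary. Suppose that it holds.
By (ii) every $\alpha$-constructible presheaf $F$ is petty, and by (i) it will
suffice to prove that every such $F$ is small.

Choose a pointwise strong epimorphism $P_0\to F$ with $P_0$ small, and form its
tower $(P_\xi)$ pointwise. Suppose that $P_\xi$ is small. By (iii), the kernel
pair $R_\xi$ of $P_\xi\to F$ is $\alpha$-constructible, hence petty. Choose a
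pointwise epimorphism $Q_\xi\to R_\xi$ with $Q_\xi$ small. Then $P_{\xi+1}$ is
the coequalizer of $Q_\xi\rightrightarrows P_\xi$, and so is small. Smallness is
also preserved at limit ordinals. Thus $P_\alpha$ is small, and $P_\alpha\cong F$
by Lemma~\ref{lem:tower}.
\end{proof}

Letting $\alpha$ vary, we obtain:

\begin{corollary}\label{cor:petty}
$\PK$ is complete if and only if, for every weight $\phi:\C\to\V$ and every
$S:\C\to\K$, there is a small set of objects $B$ such that the maps
$$\K(K,B)\ot\{\phi,\K(B,S)\}\longrightarrow\{\phi,\K(K,S)\}$$
are jointly strongly epimorphic for each $K\in\K$.
\end{corollary}

Here is a sufficient condition which does not mention epimorphisms. A
\emph{$\phi$-cone} over $S$ with vertex $K$ is a map $\phi\to\K(K,S)$.

\begin{corollary}\label{cor:cones}
Suppose that for all $\phi$ and $S$ there is a small set of $\phi$-cones over $S$
through which every $\phi$-cone over $S$ factorizes. Then $\PK$ is complete.
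\end{corollary}

\begin{proof}
Let $\G$ be a strong generator. A map $G\to\{\phi,\K(K,S)\}$ is a
$(G\ot\phi)$-cone. If it factorizes through a cone with vertex $B$, then it
factorizes through $\K(K,B)\ot\{\phi,\K(B,S)\}$. So we may take the vertices of
the solution sets for the weights $G\ot\phi$ with $G\in\G$.
\end{proof}

\begin{remark}
The word ``strongly'' cannot be left out of Corollary~\ref{cor:petty}. If $\V$ is
the two-element lattice then every family is jointly epimorphic, but $\PK$ has no
terminal object when $\K$ is large and discrete.
\end{remark}

\section{Bases for which the theorem fails}
\label{sect:examples}

In each example we find a limit of small functors $\LL\to\V$ which is not small,
where $\LL$ is $\V$ or $[\Gamma,\V]$. Thus $\K=\LL\op$ is complete and
cocomplete, but $\PK$ is not complete.

\begin{example}\label{ex:kspaces}
Let $\V$ be the cartesian closed category of compactly generated spaces, with or
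without the weak Hausdorff axiom. Both versions are locally bounded
\cite{Kelly-book,LWP}. In both, the map \eqref{eq:cover} is surjective. So if
$\A$ supports $F:\V\to\V$, then every point of $FX$ lies in the image of $Fh$ for
some $h:A\to X$ with $A\in\A$.

Let $q:X\to\pi X$ be the coequalizer of the two endpoint evaluations
$X^{[0,1]}\rightrightarrows X$. The functor $\pi$ is small. Given a small set
$\A$ of spaces, which we may suppose to contain $[0,1]$, choose a regular
cardinal $\lambda$ greater than the cardinality of each of them. Let $L$ be
$\lambda\times[0,1)$ with the lexicographic order and with a top element $\infty$
adjoined. In the order topology $L$ is compact Hausdorff. Write $0$ for its least
element. We need two facts.

First, \emph{$q(\infty)$ lies in the closure of $q(0)$}. For let $C\subseteq L$
be the inverse image of this closure. It is closed, it contains $0$, and it
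contains $(\xi+1,0)$ whenever it contains $(\xi,0)$. By induction it contains
every $(\xi,0)$, and so it contains $\infty$.

Second, if $h:A\to L$ with $A\in\A$, then \emph{$h^{-1}(\infty)$ is open and
closed}, since the rest of the image of $h$ is bounded below $\infty$. Its
characteristic function therefore induces a continuous $\chi:\pi A\to\{0,1\}$.

Suppose that spaces are required to be weakly Hausdorff, and let $RX$ be the
kernel pair of $X\to\pi X$. Points of $\pi L$ are closed, so $(0,\infty)\in RL$.
If this were the image of some $(a,b)\in RA$ under $h:A\to L$, then $\chi$ would
take two values at $q(a)=q(b)$. Thus no $\A$ supports $R$, and
\emph{$\PP(\V\op)$ does not have pullbacks}.

Suppose instead that no separation axiom is imposed. Then $\pi X$ is the space of
path components of $X$, and $\{\infty\}$ is a path component of $L$ by the second
fact. Let $\Sigma$ be the Sierpi\'nski space. By the first fact there is a map
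$\Sigma\to\pi L$ sending the open point to $q(0)$ and the closed point to
$q(\infty)$. If this were $\pi h\circ s$ for some $s:\Sigma\to\pi A$, then
$\chi s$ would be a non-constant map from $\Sigma$ to a discrete space. Thus no
$\A$ supports $[\Sigma,\pi-]$, and \emph{$\PP(\V\op)$ does not have cotensors}.
\end{example}

The next example rests on the fact that the iteration of a lattice polynomial can
take arbitrarily long to converge. This is also what lies behind the
non-existence of free complete lattices \cite{Hales}.

\begin{example}\label{ex:sup}
Let $\V$ be the category of complete lattices and join-preserving maps, with its
usual tensor product. The functors $X\mapsto X^n$ are representable. Let $QX$ be
the coequalizer of the maps $X^2\rightrightarrows X^4$ which send $(s,t)$ to
$(s,t,s,t)$ and to $(s\vee t,s\vee t,s,t)$. Then $Q$ is small. We show that the
kernel pair $RX$ of $X^4\to QX$ is not small as a functor of $X$.

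The coequalizer is the equalizer of the right adjoints. It consists of those
$(p,q,a,b)$ with $p\wedge a\le q$ and $q\wedge b\le p$, and the quotient map $c$
sends $x\in X^4$ to the least such element above $x$. Thus $c$ is obtained by
transfinite iteration of
$$d(p,q,a,b)=\bigl(p\vee(q\wedge b),\;q\vee(p\wedge a),\;a,\;b\bigr),$$
taking joins at limit ordinals.

Suppose that $\A$ supports $R$, and choose an ordinal $\gamma$ with $c=d^\gamma$
on $A^4$ for all $A\in\A$. A join-preserving map $h$ satisfies $hd\le dh$, and so
$hd^\gamma\le d^\gamma h$. If $(x,y)\in RA$ then $y\le d^\gamma x$, whence
$hy\le d^\gamma hx$ for every $h:A\to X$. By \eqref{eq:cover}, every element of
$RX$ is a join of such pairs $(hx,hy)$. Since $d^\gamma$ is monotone, it follows
that $y\le d^\gamma x$ for all $(x,y)\in RX$. Taking $y=cx$, we find that
$c=d^\gamma$ for \emph{every} $X$.

Now let $\lambda>\gamma$ be an infinite cardinal. Call a subset $U$ of
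$\lambda+\{\mathsf e,\mathsf o\}$ closed if, for all $\xi<\lambda$:
\begin{itemize}
\item if $\xi$ is even, and $U$ contains $\mathsf e$ and all odd $\eta<\xi$, then
$\xi\in U$;
\item if $\xi$ is odd, and $U$ contains $\mathsf o$ and all even $\eta<\xi$, then
$\xi\in U$.
\end{itemize}
Let $X$ be the lattice of closed sets, in which meets are intersections. Let $a$
and $b$ be the sets of even and of odd ordinals below $\lambda$, and for even
$\xi$ put
$$x_\xi=\bigl(\{\mathsf e\}\cup[0,\xi],\;\{\mathsf o\}\cup[0,\xi+1],\;a,\;b\bigr)
\in X^4.$$
Then $dx_\xi\le x_{\xi+2}$, and so by induction
$d^\gamma x_0\le x_{2\cdot\gamma}$. On the other hand, if $cx_0=(p,q,a,b)$ then
$\mathsf e\in p$ and $\mathsf o\in q$, and induction on $\xi$ shows that every
$\xi<\lambda$ lies in $p\cap q$. Thus $cx_0\ne d^\gamma x_0$, a contradiction.
\end{example}

In the last example every object of the base is presentable.

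\begin{example}\label{ex:condensed}
Let $\V$ be the category of condensed sets, with no bound on cardinality. It is
complete, cocomplete, and cartesian closed, and has the following properties
\cite{Scholze,nLab}. The compact Hausdorff spaces form a full subcategory closed
under finite limits, and their surjections are regular epimorphisms. Every object
is a quotient of a small coproduct of such spaces. A map from such a space into a
coproduct splits over a finite partition into open and closed pieces. The
Stone--\v Cech compactification $\beta S$ of a set $S$ is projective.

Suppose that $HX=[\beta\N,\coeq X]$ is a small functor of the graph $X$. By
\eqref{eq:cover} there is a small family of graphs $A_i$, compact Hausdorff
spaces $P_i$, and maps $P_i\to HA_i$, for which
$\sum_i\{A_i,X\}\times P_i\to HX$ is always an epimorphism. Take an uncountable
set $S$ larger than $\sum_iP_i$, and let $X$ be the kernel pair of the surjection
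$$q:\beta(S\times\N)\to\beta S\times\beta\N.$$
The identity of $\beta S\times\beta\N$ gives a map $\beta S\to HX$, which we lift
to $\sum_i\{A_i,X\}\times P_i$. There is a countably infinite $T\subseteq S$ on
which the index $i$ and the coordinate $p\in P_i$ are constant, and they remain
constant on the closure $\beta T$.

The point $p$ determines a map $\beta\N\to\coeq A_i$, which lifts to $(A_i)_0$.
Combining this with $\beta T\to\{A_i,X\}$, we get a map
$s:\beta T\times\beta\N\to\beta(S\times\N)$ for which $qs$ is the inclusion. Each
point of $S\times\N$ is its own only preimage under $q$, so $s$ is the identity
on $T\times\N$. It follows that every function $T\times\N\to\{0,1\}$ extends
continuously to $\beta T\times\beta\N$. Identify $T$ with $\N$. The
characteristic function of the diagonal has no such extension, since for a
non-principal ultrafilter $u$ it takes both values on every neighbourhood of
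$(u,u)$. Thus the cotensor $H$ of the small functor $\coeq$ is not small.
\end{example}

\section{The case where $\V_0$ has a strong generator}
\label{sect:generator}

A coproduct is the $\kappa$-directed colimit of its subcoproducts with fewer than
$\kappa$ summands. Following \cite{PR-nearly}, an object $A$ is \emph{nearly
$\kappa$-presentable} if $\V_0(A,-)$ preserves these colimits, and \emph{nearly
presentable} if this is so for some regular $\kappa$. When coproduct injections
are monomorphisms, this just means that every map from $A$ into a coproduct
factorizes through fewer than $\kappa$ summands. Presentable objects are nearly
presentable, but so too is every topological space and every directed-complete
poset.

The idea of the converse is that a directed colimit, however large, is a value of
the single small functor $\coeq$. A support for a limit of coequalizers therefore
gives a bound which applies to all directed colimits at once.

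\begin{proposition}\label{prop:exact}
Suppose that $\V_0$ has a strong generator, that all its objects are nearly
presentable, and that $\PK$ has finite conical limits whenever $\K$ is complete.
Then there is a regular cardinal $\lambda$ for which $\lambda$-directed colimits
commute with finite limits in $\V_0$.
\end{proposition}

\begin{proof}
Let $\G$ be the strong generator. For a finite ordinary category $\E$, consider
the functor
$$H:[\E\times\Gamma,\V]\to\V,\qquad HX=\lim_{E\in\E}\,\coeq X(E,-).$$
It is a finite limit of small functors, so is small, with support $\A$ say. There
are only countably many $\E$ up to isomorphism. We may therefore choose $\lambda$
so that for every $\E$, every $A\in\A$, every value $A_d$ of $A$, and every
$G\in\G$, the object $G\ot A_d$ is nearly $\kappa$-presentable for some
$\kappa\le\lambda$.

Let $\J$ be a $\lambda$-directed poset and $D:\J\to[\E,\V_0]$ a diagram. We must
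show that the comparison
$$c_D:\colim_j\lim_\E D_j\longrightarrow\lim_\E\colim_jD_j$$
is invertible.

We first show that it is a strong epimorphism. Let $X\in[\E\times\Gamma,\V]$ be
the usual presentation
$$\sum_{i\le i'}D_i\rightrightarrows\sum_iD_i$$
of $\colim D$. Let $X^j$ be defined in the same way, but with $i$ and $i'$
restricted to be at most $j$. Then $\coeq X^j=D_j$, and $c_D$ is the map induced
by the $HX^j\to HX$.

Any set of fewer than $\lambda$ summands of $X$ occurs in some $X^j$. Hence for
all $d$ and $d'$ we have
$$\colim_j\V_0(G\ot A_d,X^j_{d'})\cong\V_0(G\ot A_d,X_{d'}).$$
The set $\V_0(G,\{A,X\})$ of natural transformations $G\ot A\to X$ is a finite
limit of these hom-sets. Thus every $G\to\{A,X\}$ factorizes through some
$\{A,X^j\}$, and so $\sum_j\{A,X^j\}\to\{A,X\}$ is a strong epimorphism. By
\eqref{eq:cover}, so is the composite
$$\sum_{A\in\A}\sum_j\{A,X^j\}\ot HA\longrightarrow
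\sum_{A\in\A}\{A,X\}\ot HA\longrightarrow HX.$$
This factorizes through $\sum_jHX^j$, and so $c_D$ is a strong epimorphism.

To see that $c_D$ is a monomorphism, we borrow a device from
\cite[Section~5]{DL}. Let $\E'$ be the finite category obtained by freely
adjoining two cones to $\E$. Extend $D_j$ to $D'_j:\E'\to\V_0$ by sending both of
them to the limit cone of $D_j$. Then $\lim D'_j=\lim D_j$, while the limit of
$\colim_jD'_j$ is the kernel pair of $c_D$. The comparison $c_{D'}$ is the
diagonal of this kernel pair. By the first part, applied to $\E'$, it is an
epimorphism, and so the two projections are equal.
\end{proof}

The next result concerns ordinary categories. For abelian categories it is
\cite[Theorem~2.2]{PR-covers}.

\begin{proposition}\label{prop:presentable}
Let $\V_0$ be complete and cocomplete, with a strong generator $\G$, and suppose
that $\lambda$-directed colimits commute with finite limits. Then $\V_0$ is
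locally presentable.
\end{proposition}

\begin{proof}
We show that every object $A$ is presentable. Write $|A|$ for the set of all maps
$G\to A$ with $G\in\G$, and choose a regular $\kappa(A)\ge\lambda$ greater than
its cardinality.

{\bf Step 1.} Let $D$ be a $\kappa(A)$-directed diagram with colimit $C$, and
suppose that $f,g:A\to D_i$ become equal in $C$. We claim that they become equal
in some $D_k$. For $j\ge i$, let $E_j\to A$ be the equalizer of the two maps into
$D_j$. By hypothesis $\colim_jE_j\cong A$. There is a $k$ such that each element
of $|A|$ which factorizes through some $E_j$ factorizes through $E_k$. Since $\G$
is a strong generator, $E_k\to E_j$ is invertible for all $j\ge k$. Thus
$E_k\cong A$, as claimed.

{\bf Step 2.} Each subset $\sigma$ of $|A|$ determines a map
$e_\sigma:\sum_{x\in\sigma}\operatorname{dom}x\to A$. Let $K^\sigma_\xi$, for
$\xi<\lambda$, be the kernel pairs occurring in the tower of $e_\sigma$. Choose a
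regular $\kappa$ greater than $\lambda$, $\kappa(A)$, and all the
$\kappa(K^\sigma_\xi)$. Let $D$ be a $\kappa$-directed diagram with colimit $C$.
We claim that every $f:A\to C$ factorizes through some $D_j$.

Let $\sigma$ consist of those $x\in|A|$ for which $fx$ factorizes through some
$D_j$. By hypothesis $A$ is the colimit of the pullbacks $P_j=A\times_CD_j$.
Suppose that $e_\sigma$ factorizes through a monomorphism $m$. Every composite
$G\to P_j\to A$ with $G\in\G$ lies in $\sigma$, so the pullback of $m$ to $P_j$
is invertible. Thus each $P_j\to A$ factorizes through $m$, and $m$ is
invertible. This proves that $e_\sigma$ is a strong epimorphism, and so its tower
$(Z_\xi)$ has $Z_\lambda\cong A$ by Lemma~\ref{lem:tower}.

We construct a non-decreasing sequence of indices $j_\xi$, for $\xi\le\lambda$,
and compatible maps $g_\xi:Z_\xi\to D_{j_\xi}$ which lift $Z_\xi\to A\to C$. The
map $g_0$ exists because $\sigma$ has fewer than $\kappa$ elements. Given
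$g_\xi$, the two composites $K^\sigma_\xi\rightrightarrows Z_\xi\to D_{j_\xi}$
become equal in $C$. By Step~1 they become equal at some stage $j_{\xi+1}$, and
this gives $g_{\xi+1}$. At a limit ordinal we take an upper bound of the earlier
indices and use the universal property of $Z_\xi$. Then $g_\lambda$ is the
required factorization.

The two steps together show that $A$ is $\kappa$-presentable.
\end{proof}

The main result of this section now follows.

\begin{theorem}\label{thm:converse}
Suppose that $\V_0$ has a strong generator and that all its objects are nearly
presentable. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\V$ is a Day--Lack base;
\item $\PK$ has finite conical limits whenever $\K$ is complete;
\item $\V$ is locally presentable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). The two propositions show that (b) implies (c), and (c)
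implies (a) by the theorem of Day and Lack.
\end{proof}

Every locally presentable base satisfies the hypotheses, so the theorem
characterizes local presentability. We do not know whether it remains true for
all bases with a strong generator. The sup-lattices of Example~\ref{ex:sup} have
a strong generator but are not nearly presentable in general, which is why they
needed a separate argument.

\begin{example}
Let $\V$ be the cartesian closed category of directed-complete posets. The
two-element chain is a strong generator. Coproducts are disjoint unions, so every
object is nearly presentable. For regular $\lambda$, the colimit of the chain of
intervals $[0,\xi]$ with $\xi<\lambda$ is $[0,\lambda]$, and so the one-point
poset is not presentable. Thus $\V$ is not a Day--Lack base.
\end{example}

\begin{example}
Let $\V$ consist of the torsionless abelian groups, which are the subgroups of
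powers of $\Z$. This is reflective in $\Ab$ and stable under each $\Ab(A,-)$, so
it is a base by \cite{Day-reflection}. The reflection of $A$ is $A/R_\Z A$, where
$R_\Z A$ is the intersection of the kernels of all maps $A\to\Z$. Coproducts are
direct sums and $\Z$ is a strong generator, so the theorem applies.

Now $\V$ is locally presentable just when $\Z$ is presentable in $\V$, and this
happens just when $R_\Z$ preserves $\kappa$-directed colimits for some $\kappa$.
Equivalently, there is a $\kappa$ such that each $R_\Z A$ is the sum of the
$R_\Z B$ over the subgroups $B$ of $A$ of cardinality less than $\kappa$. Eda and
Abe \cite{EA} showed that this holds if and only if there is an
$\omega_1$-strongly compact cardinal. So for torsionless groups, the theorem of
Day and Lack is equivalent to the existence of such a cardinal.
\end{example}

\section{The case where $\V_0$ is a category of spaces}
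\label{sect:spaces}

Categories of spaces often have no strong generator, but here the Day--Lack
property itself supplies one. Let $\V_0$ be a full coreflective subcategory of
$\Top$ containing a non-empty space. It is closed under colimits and quotients,
and contains the discrete spaces. Its epimorphisms are surjective, since cokernel
pairs are formed on underlying sets.

We allow any symmetric monoidal closed structure on $\V_0$. The unit $I$ is
non-empty and its endomorphisms commute, so it is a single point. Each space is
an epimorphic image of a copower of $I$, and $\ot$ preserves copowers and
epimorphisms in each variable. Hence every point of $Y\ot Z$ comes from a point
of $Y$ and a point of $Z$. By \eqref{eq:cover}, if $\A$ supports $F$ then every
point of $FX$ lies in the image of $Fh$ for some $h:A\to X$ with $A\in\A$.

\begin{theorem}\label{thm:spaces}
For such a $\V$ the following are equivalent:
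\begin{enumerate}[(a)]
\item $\V$ is a Day--Lack base;
\item there is a cardinal $\kappa$ such that every space in $\V_0$ is a quotient
of a coproduct of spaces in $\V_0$ with fewer than $\kappa$ points;
\item $\V$ is locally presentable.
\end{enumerate}
\end{theorem}

\begin{proof}
The coreflective hull of a small set of spaces is locally presentable
\cite[Theorem~3.6]{FR}, so (b) implies (c). We know that (c) implies (a).

Suppose that (a) holds. For each two-point space $Q$ in $\V_0$, the functor
$[Q,\coeq-]$ on graphs is small. Choose $\A$ to support all these functors, and
choose an infinite $\kappa$ such that $A_0$ has fewer than $\kappa$ points for
all $A\in\A$. Let $Y\in\V_0$, and let $C$ be a non-empty proper subset of $Y$
whose inverse image is closed under every map from a space in $\V_0$ with fewer
than $\kappa$ points. To prove (b) we must show that $C$ is closed.

Let $Q$ be the quotient of $Y$ whose two points are $C$ and $Y\setminus C$. Then
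$Q=\coeq X$, where $X_0=Y$ and $X_1$ is the corresponding equivalence relation
with the discrete topology. The identity of $Q$ is a point of $[Q,\coeq X]$. So
there are $h:A\to X$ with $A\in\A$, and $s:Q\to\coeq A$, such that
$\coeq(h)\circ s=1$. Since $h_0^{-1}(C)$ is closed in $A_0$, the inverse image of
the point $C$ under $\coeq(h)$ is closed in $\coeq A$. Taking inverse images
under $s$, we see that the point $C$ is closed in $Q$. Thus $C$ is closed in $Y$.
\end{proof}

So the sequential spaces and the $\Delta$-generated spaces are Day--Lack bases.
But no $\V_0$ which contains all the compact ordinal spaces $[0,\lambda]$ can be
one, whatever its tensor product. Indeed, for regular $\lambda$ the subset
$[0,\lambda)$ is not closed, although its inverse image is closed under every map
from a space with fewer than $\lambda$ points. This applies in particular to
$\Top$ itself, with the tensor product which classifies separately continuous
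maps.

\section{Bases which are not locally presentable}
\label{sect:beyond}

Let $\W$ be a full subcategory of $\V$ which contains $I$ and is closed under
limits, colimits, tensor products, and internal homs. By a \emph{projection} to
$\W$ we mean an ordinary functor $p:\V_0\to\W_0$ which preserves limits and
colimits, equipped with natural isomorphisms $W\ot pX\cong p(W\ot X)$ for
$W\in\W$. These are to be compatible with the associativity and unit
isomorphisms, and their mates $p[W,X]\to[W,pX]$ are to be invertible. If $\B$ is
enriched in $\W$, then $p$ carries each $X:\B\to\V$ to a functor $pX:\B\to\W$,
and it preserves all limits and colimits whose weights take values in $\W$.

\begin{theorem}\label{thm:extension}
Suppose that every small set of objects of $\V$ lies in such a $\W$, which is
locally presentable and admits a jointly conservative class of projections. Then
$\PK$ is complete if and only if it has limits of representables.
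\end{theorem}

\begin{proof}
We verify condition (d) of Theorem~\ref{thm:general} for $H=H_{\phi,\psi}$.
Choose $\W$ to contain the hom-objects of $\B$ and $\C$ and the values of $\phi$
and $\psi$. Then $H$ restricts to a functor $[\B,\W]\to\W$, which is small since
$\W$ is locally presentable. Let $\A$ support it, and for $X:\B\to\V$ consider
the canonical map
$$\theta_X:\int^{A\in\A}\{A,X\}\ot HA\longrightarrow HX.$$
Both sides are built from $X$ by limits and colimits with weights in $\W$, and
$\theta_X$ is induced by their universal properties. Hence for any projection $p$
the map $p\theta_X$ is isomorphic to $\theta_{pX}$, which is invertible. Thus
$\theta_X$ is invertible, and $H$ is small.
\end{proof}

A locally presentable $\V$ is covered by taking $\W=\V$. In the following
examples every object is presentable, but there is no strong generator.

\begin{example}
Let $\Lambda$ be a large abelian group, such as the free one on the class of
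ordinals. Let $\V$ consist of the $\Lambda$-graded vector spaces which vanish
outside a small set of degrees, with the graded tensor product and hom. Any small
set of objects lies in the subcategory $\W$ of spaces graded by some small
subgroup $\Lambda_0$. For $\gamma\in\Lambda$, the formula
$(p_\gamma X)_\delta=X_{\gamma+\delta}$, where $\delta\in\Lambda_0$, defines a
projection, and these are jointly conservative. Thus $\V$ is a Day--Lack base,
although it has no small generator at all.
\end{example}

\begin{example}
Let $\V$ be the ordered class of ordinals with a top element $\infty$ adjoined.
This is cartesian closed: $[x,y]$ is $\infty$ if $x\le y$, and is $y$ otherwise.
Take $\W=[0,\lambda]\cup\{\infty\}$. For each ordinal $\mu\ge\lambda$ there is a
projection which sends $x$ to $\min(x,\lambda)$ if $x\le\mu$, and to $\infty$
otherwise. These are jointly conservative, so $\V$ is a Day--Lack base. Since
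$\V$ is an ordered class, any set of objects is a generator. Thus the strong
generator in Theorem~\ref{thm:converse} cannot be replaced by a generator.
\end{example}

\end{document}
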